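\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\swapnumbers
\theoremstyle{definition}
\newtheorem*{thmplain}{Theorem}
\newtheorem*{corplain}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hyps}[thm]{Hypotheses}
\newtheorem{rk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
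\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}

\title{On higher-rank universal norms and\\ Greenberg's generalised conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Greenberg's generalised conjecture for all sufficiently high layers of the cyclotomic $\Z_p$-extension of a number field with a complex place, under finiteness hypotheses that concern only one-variable Iwasawa modules. There is no further condition on the signature or on the class number, and neither Leopoldt's conjecture nor the vanishing of a $\mu$-invariant is assumed. The hypotheses hold for every field whose cyclotomic Iwasawa invariants vanish, and for every $p$-rational field whose layers satisfy the Gross--Kuz'min conjecture. As an application we determine the index of the basic norm-coherent sequences among all norm-coherent sequences of higher rank.
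\end{abstract}

\section{Introduction}

Let $p$ be an odd prime, $F$ a number field and $\widetilde F$ the compositum of all $\Z_p$-extensions of $F$. Greenberg's generalised conjecture \cite[Conj.~3.5]{Gre01} asserts that the unramified Iwasawa module $X(\widetilde F)$ is pseudo-null over $\Z_p[[\Gal(\widetilde F|F)]]$. It is closely tied to the higher-rank theory of universal norms of Bullach and Daoud \cite{BD}. Apart from explicit local factors, it says that every norm-coherent sequence of top rank comes from the determinant of Galois cohomology.

The conjecture is known for imaginary quadratic fields of class number prime to $p$ \cite{Mi} and for certain cyclotomic fields \cite{Mc,Sh}. It is also known for certain quartic, CM and complex cubic fields \cite{It,Fu,Ka}. Further criteria have been given by Assim and Boughadi \cite{AB} and by Nguyen Quang Do \cite{Ng}. The former authors ask whether the conjecture holds for $p$-rational fields. In this article we reduce the conjecture, high in the cyclotomic tower of an arbitrary field with a complex place, to one-variable Iwasawa theory.

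\paragraph{Overview of results} Let $K$ be a number field with at least one complex place. Let $K_\infty=\bigcup_n K_n$ be its cyclotomic $\Z_p$-extension, and $K_\infty^+$ the maximal totally real subfield of $K_\infty$. Write $\fX(K_\infty)$ for the $p$-ramified Iwasawa module, and $X'(K_\infty)$ for the unramified Iwasawa module in which the primes above $p$ split. Let $Z\subseteq X'(K_\infty)$ be the image of the torsion submodule of $\fX(K_\infty)$ over $\Z_p[[\Gal(K_\infty|K)]]$. For a totally real field $Z$ would be all of $X'(K_\infty)$, so the finiteness of $Z$ extends Greenberg's original conjecture \cite{Gre76} to arbitrary signature.

\begin{thmplain}[Thm.~\ref{main}]
Assume that the fields $K_n$ satisfy the Gross--Kuz'min conjecture and that $Z$ and $X'(K_\infty^+)$ are finite. Then Greenberg's generalised conjecture holds for $K_n$ for all sufficiently large $n$.
\end{thmplain}

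The module $X'(K_\infty)$ itself may be infinite, and may even have positive $\mu$-invariant. When $Z$ is infinite we still bound the characteristic ideal of $X(\Kt_n)$ in terms of $Z$. The following cases are unconditional.

\begin{corplain}[Cor.~\ref{rational} and \ref{vanishing}]
Greenberg's generalised conjecture holds for $K_n$ for all sufficiently large $n$ in each of these cases:
\begin{enumerate}[label=(\alph*),nosep]
\item $K$ is $p$-rational and $K_\infty$ has at most two primes above $p$;
\item $K$ is $p$-rational and abelian over $\Q$ or over an imaginary quadratic field;
\item the invariants $\lambda$ and $\mu$ of $K_\infty|K$ vanish.
\end{enumerate}
\end{corplain}

For universal norms we obtain the following.

\begin{corplain}[Cor.~\ref{basic}]
If $K|\Q$ is Galois and satisfies the hypotheses of the theorem, then for large $n$ every norm-coherent sequence of top rank in $\Kt_n|K_n$ is basic.
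\end{corplain}

These results fall short of the full conjecture. The hypotheses are open in general, and we prove nothing about the first few layers. In particular, the question of Assim and Boughadi is answered only from some layer on, and subject to the Gross--Kuz'min conjecture. Proposition~\ref{first} gives a case in which $n\geq1$ suffices.

The proof studies a characteristic series $f_n$ of $X'(\Kt_n)$ at characters of finite order. Transcendence theory shows that $f_n(\psi)\neq0$ for most $\psi$. If $\psi$ is non-trivial and split at all primes above $p$, then the whole Fitting ideal of $H^2$ has a trivial zero at $\psi$, and this zero must therefore belong to the cofactor of $f_n$. A congruence between these characters and the trivial character $\one$ then shows that the cofactor accounts for almost all of the class number. This leaves $f_n(\one)$ of bounded valuation, which is impossible unless $f_n$ is a unit.

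\section{Preliminaries on characteristic ideals and logarithms}

We fix an embedding $\Qbar\subseteq E:=\Qbar_p$. Homomorphisms of topological groups are continuous, and $\Fitt$ denotes the initial Fitting ideal.

\subsection{Characteristic ideals}

Let $G\cong\Z_p^d$ and $R=\Z_p[[G]]$. The characteristic ideal of a finitely generated torsion $R$-module $M$ is the smallest principal ideal containing $\Fitt(M)$. We write $\ch(M)$ for a generator. The next lemma is well known. The product in (b) is the Akashi series of \cite{CSS}.

\begin{lem}\label{char}
Let $H\subseteq G$ be closed with $G/H$ torsion-free, and suppose that $M_H$ is torsion over $\overline R=\Z_p[[G/H]]$. Then the image of $\ch(M)$ in $\overline R$
\begin{enumerate}[label=(\alph*),nosep]
\item divides $\ch(M_H)$, and
\item equals $\prod_i\ch(H_i(H,M))^{(-1)^i}$ up to a unit.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because Fitting ideals commute with base change. For (b), let $P$ be a finite free resolution of $M$. By Nakayama's Lemma, $P$ becomes acyclic after localising at $\ker(R\to\overline R)$. The resulting trivialisation of its determinant commutes with base change to $\overline R$ \cite{KM}. Over a regular local ring, the divisor of such a trivialisation is the alternating product of the characteristic ideals of the homology, as one sees at primes of height one. The homology of $P\otimes_R\overline R$ is $H_*(H,M)$, which proves (b).
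\end{proof}

\subsection{Matrices of logarithms}

Let $\overline\Z^\times$ be the group of all algebraic units. By Brumer's theorem \cite{Br}, the $\Qbar$-linear map $\log_p\colon\Qbar\otimes_\Z\overline\Z^\times\to E$ is injective.

Let $A$ be an $m\times l$ matrix whose entries are $\Qbar$-linear combinations of $p$-adic logarithms of algebraic numbers. Let $\theta(A)$ be the least ratio $l'/m'$, with $m'>0$, for which there are invertible matrices $P,Q$ over $\Qbar$ such that the first $m'$ rows of $PAQ$ vanish outside the first $l'$ columns. The theorem of Waldschmidt and Roy states that
\[
\operatorname{rank}A\;\geq\;\frac{\theta(A)}{1+\theta(A)}\cdot m
\]
(see \cite{Wa}, \cite[Cor.~1]{Ro}, and \cite[\S\,2.2]{Ma} for this formulation). We need only one consequence.

\begin{lem}\label{roy}
Suppose that the entries of every non-trivial $\Qbar$-linear combination of the rows of $A$ span a $\Qbar$-vector space of dimension at least $m^2$. Then $A$ has rank $m$.
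\end{lem}

\begin{proof}
The first row of $PAQ$ shows that $l'\geq m^2$. Hence $\theta(A)\geq m$, and the rank is at least $m^2/(m+1)>m-1$.
\end{proof}

For an Artin representation $\rho$ of $G_\Q$, let $d^+(\rho)$ be the dimension of the fixed space of a complex conjugation. If $\rho$ is irreducible and non-trivial, then $d^+(\rho)$ is its multiplicity in $\Qbar\otimes_\Z\overline\Z^\times$, by Dirichlet's unit theorem. Here $G_\Q$ acts on the second factor only.

\section{Iwasawa modules over high layers}

\subsection{The set-up}\label{setup}

For an algebraic extension $F$ of $\Q$, let $\fX(F)$ be the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$. Let $X(F)$ be its unramified quotient, and $X'(F)$ the quotient of $X(F)$ by the decomposition groups above $p$.

We fix a number field $K$ with $r_2\geq1$ complex places and use the following notation:
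\begin{itemize}[nosep]
\item $\Gamma=\Gal(K_\infty|K)$, $\Gamma^n=\Gal(K_\infty|K_n)$, $\Gamma_n=\Gamma/\Gamma^n$ and $\Lambda=\Z_p[[\Gamma]]$;
\item $\fX=\fX(K_\infty)$ and $X'=X'(K_\infty)$;
\item $\ft$ is the $\Lambda$-torsion submodule of $\fX$, and $Z$ is its image in $X'$;
\item $G_n=\Gal(\Kt_n|K_n)$, $H_n=\Gal(\Kt_n|K_\infty)$ and $R_n=\Z_p[[G_n]]$.
\end{itemize}
By Iwasawa \cite{Iw}, $X'$ is $\Lambda$-torsion, $\fX$ has $\Lambda$-rank $r_2$, and $\fX(K_\infty^+)\otimes_{\Z_p}\Q_p$ is finite-dimensional. The group $H_n$ is the torsion-free quotient of $\fX_{\Gamma^n}$. In particular, every character of $\Gamma_n$ occurs in $\Hom(H_n,E)$.

\begin{hyps}\label{hyp}\leavevmode
\begin{enumerate}[label=(\arabic*),nosep]
\item $X'_{\Gamma^n}$ is finite for every $n$.
\item $X'(K_\infty^+)$ is finite.
\item $Z$ is finite.
\end{enumerate}
\end{hyps}

\begin{rk}\label{hyprk}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
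\item Hypothesis (1) is the Gross--Kuz'min conjecture for the fields $K_n$. It is known if $K$ is abelian over $\Q$ \cite{Gre73} or over an imaginary quadratic field \cite{Ma}, and if $K_\infty$ has at most two primes above $p$ \cite{Kl}.
\item Hypothesis (2) follows from Greenberg's conjecture for totally real fields.
\item Hypothesis (3) holds if $\ch(\ft)$ and $\ch(X')$ are coprime. It implies that the field cut out by $X'$ lies, up to a finite extension, in $\bigcup_n\Kt_n$.
\end{enumerate}
\end{rk}

Put $f_n=\ch_{R_n}X'(\Kt_n)$, and let $\overline f_n$ be its image in $\Z_p[[\Gamma^n]]$.

\begin{thm}\label{main}
Assume Hypotheses \ref{hyp}\,(1) and (2). Then there is a constant $c$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[label=(\alph*),nosep]
\item $f_n$ generates the characteristic ideal of $X(\Kt_n)$.
\item $f_n(\one)\neq0$ and $\ord_pf_n(\one)\leq\ord_p|Z_{\Gamma^n}|+c$.
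\item If $\mu(Z)=0$, then $\mu(\overline f_n)=0$ and $\lambda(\overline f_n)\leq\lambda(Z)$.
\end{enumerate}
In particular, if (3) also holds, then $X(\Kt_n)$ is pseudo-null for all sufficiently large $n$.
\end{thm}

The proof occupies the rest of this section, throughout which we assume (1) and (2).

\paragraph{Normalisations} Replacing $K$ by one of its layers affects neither the hypotheses nor the conclusions. We may therefore assume that no $p$-adic place of $K$ splits in $K_\infty$. We then identify the $p$-adic places of all the layers with one set $S$, of cardinality $s$.

For $v\in S$ let $D_v\subseteq G_n$ be the decomposition group, and put $H_v=D_v\cap H_n$. Both groups are stable under the conjugation action of $\Gamma_n$, and $D_v/H_v\cong\Gamma^n$. We use the same symbols for their images in quotients of $G_n$. Since $\Kt_n\subseteq\Kt_{n+1}$, the set
\[
S_1=\{v\in S : H_v=0\}
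\]
decreases as $n$ grows. After replacing $K$ once more, we may assume that it is the same for all $n\geq0$. For $v\notin S_1$, the image of $D_v$ in $\Gal(\Kt|K_n)$ then has rank at least two.

\paragraph{Iwasawa cohomology} For $K_\infty\subseteq L\subseteq\Kt_n$, put $G=\Gal(L|K_n)$ and
\[
Y(L)=\varprojlim_F H^2(\cO_F[1/p],\Z_p(1)),
\]
where $F$ runs over the finite extensions of $K_n$ in $L$. This is a finitely generated $\Z_p[[G]]$-module. Class field theory gives an exact sequence
\begin{equation}\label{seq}
0\to X'(L)\to Y(L)\to\bigoplus_{v\in S}\Z_p[[G/D_v]]\to\Z_p\to0 .
\end{equation}
Because $\cO_{K_n}[1/p]$ has $p$-cohomological dimension at most two, $H^2$ commutes with base change (see \cite[\S\,8.4]{Ne}). In particular,
\begin{equation}\label{bc}
Y(L)\cong Y(\Kt_n)\otimes_{R_n}\Z_p[[G]].
\end{equation}
As $Y(K_\infty)$ is torsion, so is $Y(L)$ whenever $G$ is torsion-free.

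Suppose that $G\cong\Z_p^d$ with $d\geq2$. If $v$ splits completely in $L|K_\infty$, then $D_v\cong\Z_p$ is a direct factor of $G$. For a generator $\delta_v$ of $D_v$, the element $\delta_v-1$ is therefore prime. For any other $v$ the module $\Z_p[[G/D_v]]$ is pseudo-null. Thus
\begin{equation}\label{fac}
\ch Y(L)=\ch X'(L)\cdot\prod_{v\text{ split in }L|K_\infty}(\delta_v-1).
\end{equation}

\subsection{Ample characters}

\begin{definition}
A finite-order character $\psi\colon G_n\to\Qbar^\times$ is \emph{ample} if every irreducible constituent $\rho$ of $\Ind_{K_n}^\Q\psi$ satisfies $d^+(\rho)\geq[K:\Q]^2$.
\end{definition}

An ample character is non-trivial, and its inverse is ample. The bound in the definition does not depend on $n$.

The next argument is modelled on the use of the Waldschmidt--Roy theorem to bound the Leopoldt and Gross defects (see \cite{Ro,Ma}). We take local norms down to $K$, so the matrix has a bounded number of rows and we obtain full rank.

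\begin{prop}\label{vanish}
Let $K_\infty\subseteq L\subseteq\Kt_n$ and let $\psi$ be an ample character of $G=\Gal(L|K_n)$. Put $\Sigma=\{v\in S:\psi(D_v)=1\}$. Suppose that for each $v\in\Sigma$ the completion $L_v$ is abelian over $K_v$. Then $X(L)\otimes_{\Z_p[[G]],\psi}E=0$.
\end{prop}

\begin{proof}
We show that every $G$-equivariant homomorphism $X(L)\to E(\psi)$ vanishes. Since $G$ is abelian and $\psi\neq\one$, all the groups $H^i(G,E(\psi))$ are zero. Such a homomorphism is therefore the restriction of a class $\kappa\in H^1(K_n,E(\psi))$.

The localisation of $\kappa$ at $v\in S$ is inflated from the abelian group $\Gal(L_v\Q_p^{\mathrm{nr}}|K_{n,v})$. Hence it is zero if $v\notin\Sigma$. If $v\in\Sigma$, it is a homomorphism $K_{n,v}^\times\to E$. This homomorphism factors through the norm to $K_v$, because $L_v\Q_p^{\mathrm{nr}}$ is abelian over $K_v$.

Let $M|K_n$ be the extension cut out by $\psi$. The restriction of $\kappa$ to $M$ is an $E$-valued character of the id\`ele class group, unramified outside $p$. Its local components satisfy $\kappa_{\sigma w}(\sigma x)=\psi(\sigma)\kappa_w(x)$ for $\sigma\in\Gal(M|K_n)$.

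Each $v\in\Sigma$ splits completely in $M$, and we choose a place $w(v)$ above it. Let $J$ be the set of embeddings $\tau\colon K\to\Qbar$ that induce a place in $\Sigma$. If $\tau$ induces $v$, let $\Phi_\tau$ be the non-empty set of its extensions to $M$ that induce $w(v)$. Since $\kappa_{w(v)}$ factors through the norm, there are $t_\tau\in E$ such that
\[
\kappa_{w(v)}(u)=\sum_{\tau\mid v}t_\tau\sum_{\eta\in\Phi_\tau}\log_p\eta(u)\qquad(u\in\cO_M^\times).
\]
In the permutation representation $W=\Qbar[\Hom(M,\Qbar)]$ of $G_\Q$, define
\[
\xi_\tau=\sum_{\eta\in\Phi_\tau}\;\sum_{\sigma\in\Gal(M|K_n)}\psi(\sigma)^{-1}[\eta\sigma].
\]
Any $\xi\in W$ can be evaluated on a unit $u$ to give $\xi(u)\in\Qbar\otimes\overline\Z^\times$. Global reciprocity for $\kappa$ now reads
\begin{equation}\label{rel}
\sum_{\tau\in J}t_\tau\log_p\xi_\tau(u)=0\qquad(u\in\cO_M^\times).
\end{equation}

The embeddings $\eta\sigma$ that occur in the $\xi_\tau$ are pairwise distinct, because $\eta$ is determined by its restriction to $K_n$. So any non-trivial $\Qbar$-linear combination $\xi$ of the $\xi_\tau$ is non-zero. The subrepresentation $W_\xi$ that it generates lies in a copy of $\Ind_{K_n}^\Q\psi^{\pm1}$.

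Evaluation identifies $\Qbar\otimes\cO_M^\times$ with $\Hom_{G_\Q}(W,\Qbar\otimes\overline\Z^\times)$. This space surjects onto $\Hom_{G_\Q}(W_\xi,\Qbar\otimes\overline\Z^\times)$, on which evaluation at $\xi$ is injective. The elements $\xi(u)$ therefore span a space of dimension $d^+(W_\xi)\geq[K:\Q]^2\geq|J|^2$. By Brumer's theorem, so do their logarithms.

Lemma~\ref{roy} and (\ref{rel}) now show that every $t_\tau$ is zero. So the restriction of $\kappa$ to $M$ is everywhere unramified. It vanishes because the class group of $M$ is finite, and hence $\kappa=0$.
\end{proof}

\begin{cor}\label{nonzero}
If $\psi$ is an ample character of $G_n$, then $f_n(\psi)\neq0$.
\end{cor}

\begin{proof}
Keep the notation $M$ and $\Sigma$, and take $L=\Kt M$. For $v\in\Sigma$ we have $L_v=\Kt_v$, so Proposition~\ref{vanish} applies. Let $\cO$ be the localisation of $\Z_p[[G]]$ at the kernel of $\psi$. It is a regular local ring, since $p$ is invertible in it.

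By Nakayama's Lemma $X'(L)\otimes\cO=0$, and also $\Z_p\otimes\cO=0$. Hence (\ref{seq}) shows that $Y(L)\otimes\cO$ has Fitting ideal $\prod_{v\in\Sigma}I_v$, where $I_v$ is generated by the augmentation ideal of $D_v$.

By (\ref{bc}) and (\ref{fac}), this ideal is contained in $f_n\prod_{v\in S_1}(\delta_v-1)\cO$. Cancelling the non-zero factors $\delta_v-1$ for $v\in\Sigma\cap S_1$ gives
\[
\prod_{v\in\Sigma\setminus S_1}I_v\subseteq f_n\cO .
\]
Each $I_v$ on the left has height at least two. By Krull's principal ideal theorem, $f_n$ is a unit in $\cO$.
\end{proof}

We next show that ample characters are plentiful.

\begin{lem}\label{many}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item There is a finite-dimensional subspace $\cT\subseteq\Hom(\fX,\Q_p)$ with the following property for every $n$. If the restriction of $a\in\Hom(G_n,\Z_p)$ to $\fX$ is not in $\cT$, then $\zeta^a$ is ample for all $\zeta\in\mu_{p^\infty}$ of large enough order.
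\item Put $C_n=G_n/\sum_vD_v$. The non-ample characters of $C_n$ generate a group $B_n$ whose order is bounded independently of $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be the Galois closure of $K$ over $\Q$ and $N_\infty$ its cyclotomic $\Z_p$-extension. The subgroup $\Gamma'=\Gal(N_\infty|N)$ is central in $\Delta=\Gal(N_\infty|\Q)$. For $\varphi\in\fX^\vee:=\Hom(\fX,\mu_{p^\infty})$, let $\varphi'$ be its restriction to $G_{N_\infty}$. The map $\varphi\mapsto\varphi'$ has finite kernel. We let $\Delta$ act on characters of $G_{N_\infty}$ by conjugation, and define two subgroups of $\fX^\vee$:
\begin{align*}
\cB_1&=\{\varphi:\varphi'\text{ is fixed by every complex conjugation in }\Delta\},\\
\cB_2&=\{\varphi:\text{the }\Gamma'\text{-orbit of }\varphi'\text{ has fewer than }2[K:\Q]^2\text{ elements}\}.
\end{align*}

\emph{A finite-order character $\psi$ of $G_n$ whose restriction $\varphi$ lies outside $\cB_1\cup\cB_2$ is ample.} Let $\rho$ be an irreducible constituent of $\Ind_{K_n}^\Q\psi$. On $G_{N_\infty}$ it decomposes into eigenspaces, which are permuted by $G_\Q$, and every $\Delta$-conjugate of $\varphi'$ occurs. Choose a complex conjugation that moves $\varphi'$. Since $\Gamma'$ is central, it moves every element of the $\Gamma'$-orbit of $\varphi'$. It thus interchanges at least $[K:\Q]^2$ pairs of non-zero eigenspaces, and so $d^+(\rho)\geq[K:\Q]^2$.

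\emph{Each $\Hom(\mu_{p^\infty},\cB_i)$ has finite rank, and each $\cB_i\cap(X')^\vee$ is finite.} The group $\cB_2$ contains $(\fX_{\Gamma^m})^\vee$ with finite index, for a fixed $m$. Both claims follow for $\cB_2$, the second by Hypothesis (1).

The complex conjugations and $\Gal(N_\infty|K_\infty)$ generate the finite group $\Gal(N_\infty|K_\infty^+)$. By inflation and restriction, a subgroup of finite index in $\cB_1$ consists of restrictions of characters of $G_{K_\infty^+}$. Only finitely many finite places of $K_\infty^+$ ramify in $K_\infty$ or lie above $p$. It follows that $\cB_1$ contains the image of $\fX(K_\infty^+)^\vee$ with finite index, and that $\cB_1\cap(X')^\vee$ contains the image of $X'(K_\infty^+)^\vee$ with finite index. Both claims follow for $\cB_1$, the second by Hypothesis (2).

For (a), let $\cT$ be spanned by the $a\colon\fX\to\Z_p$ for which the map $\zeta\mapsto\zeta^a$ has image in $\cB_1$ or in $\cB_2$. For any other $a$, the $\zeta$ with $\zeta^a\in\cB_i$ form a proper, hence finite, subgroup of $\mu_{p^\infty}$.

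For (b), note that $C_n$ is a quotient of $X'$, because each $D_v$ surjects onto $\Gamma^n$. So $B_n$ embeds in the finite group generated by $\cB_1\cap(X')^\vee$ and $\cB_2\cap(X')^\vee$.
\end{proof}

\subsection{The trivial character}

Corollary~\ref{nonzero} says nothing about $\one$. Nor does Hypothesis (1) immediately give $f_n(\one)\neq0$, because $\ch Y(K_\infty)$ vanishes to order $s-1$ there. We use an auxiliary extension in which as many places as possible split.

\begin{prop}\label{origin}
Suppose that $\Gamma_n$ has a character $\chi$ such that $\cT\otimes E$ contains no non-zero $\chi$-eigenvector. Then $f_n(\one)\neq0$. In particular, this holds for all large $n$.
\end{prop}

\begin{proof}
The last assertion holds because a finite-dimensional space contains eigenvectors for only finitely many characters.

Define the support of $a\in\Hom(H_n,E)$ to be $\{v\in S:a(H_v)\neq0\}$. The group $H_n/\sum_vH_v$ is a quotient of the finite group $X'_{\Gamma^n}$, so a non-zero $a$ has non-empty support. Among the non-zero $\chi$-eigenvectors, choose $a$ with minimal support $P$.

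Let $H$ be the torsion-free quotient of $H_n/\sum_{v\notin P}H_v$. Let $L\subseteq\Kt_n$ be the field with $\Gal(L|K_\infty)=H$, and put $G=\Gal(L|K_n)$. Then $a$ factors through $H$, and we extend it to $G$. The places that split completely in $L|K_\infty$ are exactly those outside $P$.

Let $\cO$ be the localisation of $\Z_p[[G]]$ at its augmentation ideal $I$, with maximal ideal $\fm$. Let $k$ be the $\fm$-adic order of $F=\ch Y(L)$. We claim that
\begin{equation}\label{order}
k\leq s-|P|.
\end{equation}

Put $U=\Q_p\otimes\cO_{K_n}[1/p]^\times$ and $V=H^2(\cO_{K_n}[1/p],\Q_p(1))$. Local invariants identify $V$ with the hyperplane of sum zero in $\Q_p^S$. The sequence $0\to G\to\Z_p[[G]]/I^2\to\Z_p\to0$ gives an exact sequence
\[
U\xrightarrow{\ \beta\ }V\otimes_{\Z_p}G\to Y(L)\otimes\cO/\fm^2\to V\to0 .
\]
The connecting map $\beta$ is the cup product with the tautological class in $H^1(K_n,G)$. Up to sign, it is therefore $u\mapsto(\rec_v(u))_{v\in S}$.

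Choose a surjection $\cO\otimes V\to Y(L)\otimes\cO$ lifting the identity of $V$. The exact sequence shows that each $\beta(u)$ is the linear part of a relation. Hence for $u_1,\dots,u_{s-1}\in U$, the form $\det(\beta(u_1),\dots,\beta(u_{s-1}))\in\fm^{s-1}/\fm^s$ is the class of an element of the Fitting ideal. So the initial form $F_0$ of $F$, which has degree $k$, divides all these determinants.

We view such forms as polynomial functions on $\Hom(G,E)$. For $b\in\Hom(G,E)$ we write $\beta_b\colon U_E\to V_E$ for the specialisation of $\beta$. Let $\ell\colon G\to\Gamma^n\cong\Z_p$ be the projection. The map $\beta_\ell$ is the Gross regulator map, and its surjectivity is equivalent to the finiteness of $X'_{\Gamma^n}$ (see \cite[\S\,3.1]{Ma}). Therefore $F_0(\ell)\neq0$, and $F_0(a+t\ell)\in E[t]$ has degree exactly $k$.

This polynomial divides all the maximal minors of
\[
\beta_a+t\beta_\ell\colon U_E[t]\to V_E[t].
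\]
The cokernel of this map therefore has $E$-dimension at least $k$. Since $\beta_\ell$ is surjective, $V_E$ surjects onto the cokernel, and the kernel of that surjection contains $\beta_a(\ker\beta_\ell)$. Thus
\[
k\leq\dim_E V_E/\beta_a(\ker\beta_\ell).
\]

A linear form on this quotient is given by some $x\in E^S$, taken modulo constant vectors. For such an $x$ there is $y\in E^S$ with
\[
\sum_{v\in S}(x_va+y_v\ell)(\rec_v(u))=0\qquad(u\in U).
\]
By class field theory, some $b\in\Hom(G_n,E)$ then restricts to $x_va+y_v\ell$ on each $D_v$. Let $b_\chi$ be the $\chi$-component of $b|_{H_n}$. Since $H_v$ is $\Gamma_n$-stable and killed by $\ell$, we have $b_\chi=x_va$ on $H_v$.

Fix $v_0\in P$. The $\chi$-eigenvector $b_\chi-x_{v_0}a$ has support in $P\setminus\{v_0\}$, so it is zero by minimality. Hence $x$ is constant on $P$. Modulo constants, such vectors form a space of dimension $s-|P|$. This proves (\ref{order}).

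By (\ref{fac}) we have $F=\ch X'(L)\cdot\prod_{v\notin P}(\delta_v-1)$. So (\ref{order}) shows that $\ch X'(L)\notin I$. By Lemma~\ref{char}\,(a), the image of $f_n$ in $\Z_p[[G]]$ divides $F$. If $f_n(\one)=0$, this image must be divisible by $\delta_v-1$ for some $v\notin P$.

Since $a|_H\notin\cT\otimes E$, there is $a'\in\Hom(H,\Z_p)$ outside $\cT$. Extend it to $G$ by $a'(\delta_v)=0$. Then $f_n(\zeta^{a'})=0$ for all $\zeta\in\mu_{p^\infty}$. This contradicts Lemma~\ref{many}\,(a) and Corollary~\ref{nonzero}.
\end{proof}

\subsection{A congruence between trivial zeros}

\begin{prop}\label{cong}
If $f_n(\one)\neq0$, then $f_n(\one)\cdot|C_n|/|B_n|$ divides $|X'_{\Gamma^n}|$ in $\Z_p$.
\end{prop}

\begin{proof}
Write $\Z_p[[\Gamma^n]]=\Z_p[[T]]$. The map $G_n\to C_n\times\Gamma^n$ induces a ring homomorphism $\pi\colon R_n\to\Z_p[C_n][[T]]$. For $h\in R_n$ and a character $\psi$ of $C_n$, put $h(\psi,T)=\psi(\pi(h))$.

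By (\ref{seq}), $Y(K_\infty)$ is an extension of $\Z_p^{s-1}$ by $X'$. Its Fitting ideal over $\Z_p[[T]]$ thus contains $T^{s-1}\Fitt(X')$. Setting $T=0$ maps $\Fitt(X')$ onto $|X'_{\Gamma^n}|\Z_p$. By (\ref{bc}) we can therefore choose $\Theta\in\Fitt_{R_n}Y(\Kt_n)$ with
\[
\Theta(\one,T)\equiv|X'_{\Gamma^n}|\cdot T^{s-1}\pmod{T^s}.
\]
Write $\Theta=f_nh$ with $h\in R_n$, and let $z\in\Z_p[C_n]$ be the coefficient of $T^{s-1}$ in $\pi(h)$. Since $f_n(\one)\neq0$, we have
\[
|X'_{\Gamma^n}|=f_n(\one)\cdot\one(z).
\]

Now let $\psi$ be a character of $C_n$ outside $B_n$. It is non-trivial, and trivial on every $D_v$. By (\ref{seq}), the space $Y(\Kt_n)\otimes_\psi E$ has dimension at least $s$. Hence $T^s$ divides $\Theta(\psi,T)$. As $\psi$ is ample, Corollary~\ref{nonzero} shows that $T^s$ divides $h(\psi,T)$. So $\psi(z)=0$.

By Fourier inversion, the coefficients of $z$ are constant on the cosets of the annihilator of $B_n$ in $C_n$. That subgroup has order $|C_n|/|B_n|$, which therefore divides $\one(z)$.
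\end{proof}

\begin{lem}\label{size}
We have $\ord_p|X'_{\Gamma^n}|-\ord_p|C_n|\leq\ord_p|Z_{\Gamma^n}|+O(1)$.
\end{lem}

\begin{proof}
The group $Z_{\Gamma^n}$ is finite because $\ch Z$ divides $\ch X'$. Put $Q_n=H_n/\sum_vH_v$ and consider the surjections $X'_{\Gamma^n}\to Q_n\to C_n$.

The kernel of the first is the image of the $\Z_p$-torsion subgroup of $\fX_{\Gamma^n}$. The module $\fX/\ft$ has finite index, say $e$, in a free $\Lambda$-module. So the torsion subgroup of $(\fX/\ft)_{\Gamma^n}$ has order at most $e$. The image of $\ft$ in $X'_{\Gamma^n}$ is a quotient of $Z_{\Gamma^n}$. The first kernel thus has order at most $e\cdot|Z_{\Gamma^n}|$.

The image of $D_v$ in $G_n/\sum_wH_w$ is $\Gamma$-stable and maps isomorphically onto $\Gamma^n$. It is therefore fixed pointwise by $\Gamma$. So the second kernel lies in $Q_n^\Gamma$, and $|Q_n^\Gamma|=|(Q_n)_\Gamma|\leq|X'_\Gamma|$.
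\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) follows from Propositions \ref{origin} and \ref{cong} and Lemmas \ref{many}\,(b) and \ref{size}.

To prove (a), note that the kernel of $X(\Kt_n)\to X'(\Kt_n)$ is a quotient of $\bigoplus_v\Z_p[[G_n/D_v]]$. It suffices to show that no prime $(\delta_v-1)$ with $v\in S_1$ lies in the support of $X(\Kt_n)$.

Let $n$ be so large that $H_n$ has rank greater than $\dim\cT$. By avoiding finitely many proper subspaces, we find $a\in\Hom(H_n,\Z_p)$ that lies outside $\cT$ and is non-zero on $H_w$ for all $w\notin S_1$. Extend it to $G_n$ by $a(\delta_v)=0$. For $\zeta$ of large order, $\psi=\zeta^a$ is ample and is non-trivial on $D_w$ for all $w\notin S_1$.

At a place of $S_1$, the completion of $\Kt_n$ equals that of $K_\infty$. So Proposition~\ref{vanish} applies with $L=\Kt_n$. It shows that the kernel of $\psi\colon R_n\to E$ is not in the support of $X(\Kt_n)$. This kernel contains $\delta_v-1$, and (a) follows.

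To prove (c), observe that $\Kt_n|K$ is Galois. The action of $\Gamma^n$ on $H_i(H_n,Y(\Kt_n))$ therefore extends to $\Gamma$. The $\mu$-invariant of each of these modules over $\Z_p[[\Gamma^n]]$ is thus a multiple of $p^n$. By Lemma~\ref{char}\,(b) and (\ref{fac}), so is $\mu(\overline f_n)$.

If $\mu(Z)=0$, then (b) gives
\begin{equation}\label{growth}
\ord_pf_n(\one)\leq\lambda(Z)\,n+O(1).
\end{equation}
Hence $\mu(\overline f_n)=0$ for large $n$.

By Lemma~\ref{char}\,(a), $\overline f_n$ divides $T^{s-1}\ch_{\Z_p[[T]]}X'$, and it is prime to $T$. Its zeros therefore have the form $\alpha^{p^n}-1$, where $\alpha$ is one of the finitely many eigenvalues of a generator of $\Gamma$ on $X'\otimes_{\Z_p} E$. Each such zero has valuation at least $n-O(1)$. Comparing with (\ref{growth}), we get $\lambda(\overline f_n)\leq\lambda(Z)$ for large $n$.

Finally, if $Z$ is finite, then $\overline f_n$ is a unit by (c). So $f_n$ is a unit, and $X(\Kt_n)$ is pseudo-null by (a).
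\end{proof}

\section{Applications to arithmetic}

As before, $K$ has at least one complex place.

\subsection{$p$-rational fields}

A number field is \emph{$p$-rational} if the Galois group of its maximal $p$-ramified pro-$p$ extension is a free pro-$p$ group \cite{MN}. Such a field may have class number divisible by $p$.

\begin{cor}\label{rational}
Let $K$ be $p$-rational, and suppose that its layers satisfy the Gross--Kuz'min conjecture. Then Greenberg's generalised conjecture holds for $K_n$ for all large $n$. The supposition holds in each of the cases of Remark \ref{hyprk}\,(a).
\end{cor}

\begin{proof}
Freeness of the Galois group implies that $\fX$ is $\Lambda$-free, so $Z=0$. The layers of $K$ are $p$-rational, and so are their subfields \cite[Ch.~IV, \S\,3]{Gra}. Hence $K_\infty^+$ is the cyclotomic $\Z_p$-extension of a totally real $p$-rational field. The free pro-$p$ group attached to such a field has rank one, so $\fX(K_\infty^+)=0$. Now apply Theorem~\ref{main}.
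\end{proof}

For example, it is noted in \cite{AB} that $\Q(\sqrt{-61})$ is $3$-rational although its $3$-adic prime is inert and its class number is divisible by $3$. The corollary applies to this field unconditionally.

\subsection{Fields with vanishing Iwasawa invariants}

\begin{cor}\label{vanishing}
If $X'(K_\infty)$ is finite, for instance if $\lambda=\mu=0$ for $K_\infty|K$, then Greenberg's generalised conjecture holds for $K_n$ for all large $n$.
\end{cor}

\begin{proof}
Hypotheses (1) and (3) are clear. Hypothesis (2) holds because $X'(K_\infty)\to X'(K_\infty^+)$ has finite cokernel.
\end{proof}

For large $p$ the first layer can already suffice.

\begin{prop}\label{first}
Let $K|\Q$ be Galois and $p>2[K:\Q]^2$. Suppose that $X'(K_\infty)$ is finite and that the maximal totally real subfield of $K$ is $p$-rational. Then Greenberg's generalised conjecture holds for $K_n$ for all $n\geq1$.
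\end{prop}

\begin{proof}
Since $p>[K:\Q]$, no $p$-adic place splits in $K_\infty|K$. The groups $H_v$ are conjugate under $\Gal(K_n|\Q)$ and generate a subgroup of finite index in $H_n$. So $S_1$ is empty for all $n\geq0$, and the normalisations of \S\,\ref{setup} hold for $K$ itself.

In the proof of Lemma~\ref{many}, the group $\cB_1$ is now finite and $\cB_2$ consists of $\Gamma$-invariant characters. Hence $\Gamma$ fixes $\cT$ pointwise. Proposition~\ref{origin} then gives $f_n(\one)\neq0$ for all $n\geq1$. As $\overline f_n$ divides $T^{s-1}$, it is a unit. Since $S_1$ is empty, $X(\Kt_n)$ is pseudo-null.
\end{proof}

\subsection{Basic norm-coherent sequences}

Let $C^\bullet$ be the Iwasawa cohomology complex of $\Z_p(1)$ over $\cO_{K_n}[1/p]$ along $\Kt_n$. Its cohomology consists of $Y(\Kt_n)$ and of
\[
U^\infty=\varprojlim_F\;\Z_p\otimes\cO_F[1/p]^\times .
\]
The $R_n$-rank $r$ of $U^\infty$ is the number of archimedean places of $K_n$. Following \cite{BD}, the module of \emph{norm-coherent sequences} of rank $r$ is the exterior bidual $\NS^r=\bigcap^r_{R_n}U^\infty$. The module $\NS^b$ of \emph{basic} sequences is the image of $\Det_{R_n}(C^\bullet[1])$ in $Q(R_n)\otimes\bigwedge^r_{R_n}U^\infty$, where $Q(R_n)$ is the field of fractions.

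\begin{cor}\label{basic}
Assume Hypotheses \ref{hyp}. Then for all large $n$ we have
\[
\NS^b=\prod_{v\in S_1}(\delta_v-1)\cdot\NS^r .
\]
If $K|\Q$ is Galois, or if $K_\infty$ has only one prime above $p$, then $\NS^b=\NS^r$.
\end{cor}

\begin{proof}
For non-zero $x\in R_n$, the $x$-torsion of $U^\infty$ is the module of Galois invariants of $(R_n/x)(1)$. This is finitely generated over $\Z_p$, hence pseudo-null because $G_n$ has rank at least two. As $R_n/x$ has no non-zero pseudo-null submodule, $U^\infty$ is torsion-free.

Both $\NS^r$ and $\NS^b$ are reflexive of rank one. Comparing them at primes of height one gives $\NS^b=\ch Y(\Kt_n)\cdot\NS^r$. The formula now follows from (\ref{fac}) and Theorem~\ref{main}.

In the two special cases, $S_1$ is either empty or all of $S$. It cannot be all of $S$, because $\sum_vH_v$ has finite index in $H_n$.
\end{proof}

\end{document}
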